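\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}[Thm]{Main Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\dt}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\bs}{\backslash}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\AComm}{AComm}

\begin{document}

\title[The commensurator of a tree lattice]
{On the monolith\\ of the commensurator of a tree lattice}
\author{Claude}
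\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the smallest non-trivial normal subgroup of the
commensurator of a uniform lattice in a non-discrete $k$-closed group $G$ of
automorphisms of a tree. We show that it is simple, and that it is generated by
the intersections of the lattices of the commensurability class with Tits'
subgroup $G^+$. For regular trees this answers a question of Le Boudec. We also
compute the image of the Jordan--H\"older homomorphism, and deduce that none of
these commensurators is virtually simple. In the appendix we prove a form of
Leighton's theorem in which both coverings have alternating or symmetric
monodromy.
\end{abstract}
\maketitle

\section{Introduction}

Uniform lattices in automorphism groups of locally finite trees resemble
arithmetic groups in several ways. Their commensurators are dense
(\cite{BK, Li}), and in the case of a regular tree there are analogues of
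Margulis' commensurator superrigidity (\cite{LMZ}) and of the congruence
subgroup property (\cite{Mo}). The commensurator $C$ of such a lattice thus
plays the role of the group of rational points of an algebraic group. It is
natural to look for a description of its normal subgroups, in the spirit of the
Margulis--Platonov conjecture.

Most of what is known concerns the regular tree of degree $q\geq 3$ and the
lattice $W$ which is the free product of $q$ groups of order two. Lubotzky,
Mozes and Zimmer \cite[Prop.~5.1]{LMZ} and Caprace \cite[Thm.~A.1]{Ca} showed
that $C$ has a smallest non-trivial normal subgroup, called the
\emph{monolith}. It contains the type-preserving subgroup $W^+$ of $W$, and
Caprace proved that it is simple (see also the normal subgroup theorem of
Creutz and Shalom \cite{CS}). It was asked in \cite{LMZ} whether the monolith is
the whole type-preserving subgroup of $C$. Le Boudec \cite{LB} recently proved
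that it is not. Developing an idea of \cite{B+}, he constructed a homomorphism
$d$ from $C$ to the free abelian group on the set of finite simple groups, and
showed that its image has infinite rank.

This leaves the problem of identifying the monolith. For the abstract
commensurator of a free group, the monolith is generated by the automorphism
groups of the subgroups of finite index (\cite[Thm.~5.4]{B+}). By analogy, Le
Boudec asked in \cite[Question~4.7]{LB} whether the monolith of $C$ is generated
by the type-preserving lattices commensurable with $W^+$.

Our main goal is to prove that it is, and that the same description holds in
much greater generality. Let $G$ be a non-discrete group of automorphisms of a
tree without leaves, which is defined by local conditions in the sense of
\ref{E:closed}. For example, $G$ can be the full automorphism group of the tree
or a Burger--Mozes group. Let $G^+\subset G$ be Tits' subgroup, which may have
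infinite index, and let $C$ be the commensurator in $G$ of a uniform lattice.
We show that the groups $\La\cap G^+$, where $\La$ runs over the
commensurability class, generate a simple group $M$, and that $M$ is the
monolith of $C$. We also compute $d(C\cap G^+)$. It is as large as possible, so
the question of \cite{LMZ} has a negative answer for every such $G$. We do not
decide whether $M$ is the whole kernel of $d$ on $C\cap G^+$.

Let us describe the argument. An element of $C$ gives a finite graph with two
coverings onto the quotient of the tree by a lattice $\Gm$, that is, a Hecke
correspondence. We encode it by a labelling of the graph by germs of elements of
$G$, from which the element is recovered as a developing map. Every partial
labelled graph can be completed. This gives a local-global principle: elements
of $\Gm$ which are conjugate under $G^+$ are conjugate under $M$.

Now let $N\neq 1$ be normalized by $M$. Then $N$ contains elements $n\in\Gm$
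whose axes pass through any given segment. Replacing this segment by a
$G^+$-equivalent one, we get a conjugate of $n$ of the form $\gm n$, so that
$\gm\in N$. A recurrence argument shows that the elements $\gm$ obtained in this
way generate $\Gm\cap G^+$.

The completion of labelled graphs combines two known ideas. One is the gluing
proof of Leighton's theorem \cite{Le}, in the form developed by Woodhouse
\cite{Wo} and, for restricted symmetries, by Shepherd, Gardam and Woodhouse
\cite{Sh}. The other is the completion of an immersion to a covering, due to
M.~Hall \cite{Ha} and Stallings \cite{St}. To pass from $C$ to $M$ we use the
commutator trick familiar from proofs of simplicity of transformation groups.

Section 2 collects the facts about trees and lattices which we need. Labelled
graphs are introduced in Section 3. The Main Theorem and its consequences are
stated in Section 4, and the proof occupies Section 5. The appendix contains the
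refinement of Leighton's theorem which is used to compute the image of $d$. This
is the only place where we rely on the classification of finite simple groups.

\medskip
\centerline{\bf Notation and conventions}
\smallskip

1) Graphs are understood as in \cite{Se}. Thus every edge $e$ is oriented, and
has an origin $o(e)$, a terminus $t(e)$ and an opposite edge $\bar e\neq e$. The
pair $\{e,\bar e\}$ is called a geometric edge.

2) A morphism of graphs is an immersion (resp. a covering) if it is injective
(resp. bijective) on the set of edges issuing from each vertex.

3) The automorphism group of a locally finite tree carries the topology of
pointwise convergence.

4) The symmetric and the alternating group of degree $n$ are denoted by $S_n$
and $A_n$.

\section{Preliminaries}

\begin{Emp}
Let $T$ be a locally finite tree, different from a line, all of whose vertices
have degree at least two. For an edge $e$ let $T_e$ be the half-tree which
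contains $t(e)$ and is obtained by removing $\{e,\bar e\}$. We write $e<f$ if
$T_f\subsetneq T_e$. Equivalently, $e\neq f$ and some reduced path begins with
$e$ and ends with $f$. An automorphism $g$ such that $e<ge$ is hyperbolic, and
$e$ lies on its axis.
\end{Emp}

\begin{Emp}\label{E:closed}
Fix an integer $k\geq 1$. Let $B(v)$ be the ball of radius $k$ around a vertex
$v$, and put $B(e):=B(o(e))\cap B(t(e))$. Following \cite{BEW}, we call a
subgroup $G\subset\Aut(T)$ \emph{$k$-closed} if it contains every automorphism
which agrees on each $B(v)$ with some element of $G$. Such a subgroup is closed.
The group $\Aut(T)$ and the universal groups of \cite{BM} are $1$-closed.

For a vertex or an edge $x$, let $K_x$ be the pointwise stabilizer of $B(x)$ in
$G$. It is compact and open in $G$, and $K_{o(e)}\subset K_e=K_{\bar e}$. Let
$G^+$ be the open normal subgroup generated by all the $K_e$'s. For a subgroup
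$H\subset G$ we put $H^+:=H\cap G^+$. When $k=1$, the group $G^+$ is the one
introduced by Tits \cite{Ti}. If moreover $T$ is regular and $G=\Aut(T)$, then
$G^+$ is the type-preserving subgroup.
\end{Emp}

\begin{Emp}\label{E:lat}
By a \emph{lattice} we mean a discrete subgroup $\La\subset G$ with finitely
many orbits on the vertices of $T$. Then $\La\bs G$ is compact. A torsion-free
lattice will be called \emph{free}. It acts on $T$ freely and without
inversions, and it is a free group of finite rank at least two. Every lattice
contains a free lattice as a subgroup of finite index (\cite[II.2.6]{Se}).

\emph{Throughout the paper $G$ is a non-discrete $k$-closed group which contains
a lattice.}
\end{Emp}

\begin{Lem}\label{L:dyn}
Let $N$ be a non-trivial subnormal subgroup of a free lattice $\Gm$.

a) For any two edges $e$ and $f$ there exists $n\in N$ such that $f<ne$.

b) The centralizer of $N$ in $\Aut(T)$ is trivial.
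\end{Lem}

\begin{proof}
We use two standard facts about a non-elementary discrete group of isometries of
a proper hyperbolic space (see \cite[\S 8.2]{Gr}). An infinite normal subgroup
has the same limit set as the group. The pairs formed by the repelling and the
attracting point of a hyperbolic element are dense in the square of the limit
set.

The limit set of $\Gm$ is the whole space of ends of $T$, hence so is that of
$N$. Choose a hyperbolic element of $N$ whose repelling end is an end of
$T_{\bar e}$ and whose attracting end is an end of $T_f$. A high power of it
satisfies a).

An automorphism centralizing $N$ fixes the attracting ends of the non-trivial
elements of $N$, hence all the ends. It therefore fixes all the vertices of
degree at least three, and every vertex lies between two of these.
\end{proof}

\begin{Lem}\label{L:free}
a) For every free lattice $\Gm$ the group $\Gm^+$ is non-trivial.

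b) Every hyperbolic element $\eta$ of a lattice $\La$ belongs to a free lattice
contained in $\La$.
\end{Lem}

\begin{proof}
a) Suppose that $G^+$ is compact. Then its fixed points in the geometric
realization of $T$ form a non-empty $\Gm$-invariant convex set. This set
contains the axes of all the non-trivial elements of $\Gm$, and these cover $T$
by Lemma \ref{L:dyn}, a). Thus $G^+=1$, which is impossible since $G$ is not
discrete. So $G^+$ is not compact.

The orbits of $G^+$ on the compact space $\Gm\bs G$ are open, hence closed.
Therefore $\Gm^+\bs G^+$ is compact, and $\Gm^+$ is infinite.

b) By the theorem of M.~Hall \cite{Ha}, finitely generated subgroups of a free
group of finite rank are closed in the profinite topology. The same then holds
in the virtually free group $\La$. Applying this to the subgroups of
$\langle\eta\rangle$, we see that $\La$ embeds into its profinite completion
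$\widehat\La$, and that the closure $Z$ of $\langle\eta\rangle$ in
$\widehat\La$ is isomorphic to $\widehat{\mathbb Z}$. In particular $Z$ is
torsion-free.

Every element of finite order fixes a vertex or the midpoint of an edge. Hence
$\La$ has finitely many conjugacy classes of non-trivial elements of finite
order. Their conjugates in $\widehat\La$ form a compact set disjoint from $Z$.
As $Z$ is an intersection of open subgroups, some open subgroup $U\supset Z$ is
disjoint from this set. Then $U\cap\La$ is a free lattice containing $\eta$.
\end{proof}

\begin{Emp}\label{E:JH}
We recall the Jordan--H\"older homomorphism of \cite[\S 2.2]{LB}. Let $\cJ$ be
the free abelian group on the isomorphism classes of finite simple groups. For a
finite group $Q$ let $[Q]\in\cJ$ be the sum of its composition factors. Let
$\cJ_0$ be the kernel of the homomorphism $\cJ\to\mathbb Q^\times_{>0}$ which
sends $[Q]$ to $|Q|$. It is free abelian of infinite rank.

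For a subgroup $\Dt$ of finite index in a group $\Gm$ put
\[
\langle\Gm:\Dt\rangle:=[\Gm/\Dt']-[\Dt/\Dt'],
\]
where $\Dt'\subset\Dt$ is normal and of finite index in $\Gm$. This does not
depend on $\Dt'$, and it is additive in towers. If $c\in G$ commensurates a free
lattice $\Gm$, choose $\Dt\subset\Gm\cap c^{-1}\Gm c$ of finite index and put
\[
d(c):=\langle\Gm:c\Dt c^{-1}\rangle-\langle\Gm:\Dt\rangle .
\]
By the additivity, $d(c)$ depends only on $c$ and on the commensurability class
of $\Gm$, and $d$ is a homomorphism. Isomorphic subgroups of finite index in
$\Gm$ have the same index by Schreier's formula. Hence $d$ takes values in
$\cJ_0$.
\end{Emp}

\section{Basic construction}

In this section we fix two free lattices $\Gm_1$ and $\Gm_2$, and we put
$X_i:=\Gm_i\bs T$. We call an element $c\in G$ \emph{commensurating} if
$c\Gm_1c^{-1}$ is commensurable with $\Gm_2$.

\begin{Emp}\label{E:germ}
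A \emph{germ} at a vertex or an edge $x$ of $T$ is a pair $(x,gK_x)$ with
$g\in G$. We also call this pair the germ of $g$ at $x$. A germ at a vertex
restricts to a germ at every adjacent edge. The group $\Gm_1\times\Gm_2$ acts
freely on germs by the formula
\[
(\gm_1,\gm_2)(x,gK_x):=(\gm_1x,\ \gm_2g\gm_1^{-1}K_{\gm_1x}).
\]
Its orbits will be called \emph{labels}. The label of $(x,gK_x)$ lies over
$\Gm_1x$ in $X_1$ and over $\Gm_2gx$ in $X_2$.

For a vertex or an edge $z=\Gm_1x$ of $X_1$, let $L(z)$ be the set of labels
over $z$. It is in bijection with $\Gm_2\bs G/K_x$, so it is finite. For an edge
$a=\Gm_1e$ we identify $L(a)$ with $L(\bar a)$, and we have a restriction map
$r_a:L(o(a))\to L(a)$. Since $\Gm_2$ acts freely on $G/K_e$, \emph{all the
fibers of $r_a$ have the same cardinality}, namely $[K_e:K_{o(e)}]$.
\end{Emp}

\begin{Def}
A \emph{labelled graph} consists of

i) a finite connected graph $Y$ with an immersion $\iota:Y\to X_1$;

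ii) a label $\ell(y)\in L(\iota(y))$ for every vertex $y$ of $Y$, such that for
every edge $b$ we have
$r_{\iota(b)}(\ell(o(b)))=r_{\iota(\bar b)}(\ell(t(b)))$.

The common value in ii) is called the label of $b$. We say that $Y$ is
\emph{complete} if $\iota$ is a covering.
\end{Def}

\begin{Emp}\label{E:dev}
Let $Y$ be a labelled graph. Choose a vertex $y_0$ and a germ
$(v_0,g_0K_{v_0})$ in the orbit $\ell(y_0)$. The choice of $v_0$ identifies the
universal cover of $Y$ with a subtree $A\subset T$, and $\pi_1(Y,y_0)$ with a
subgroup $H\subset\Gm_1$, so that $Y=H\bs A$.

Suppose that we are given a germ at an edge $e$ of $A$ which represents the
label of $e$. As $\Gm_2$ acts freely on $G/K_e$, exactly one germ at $t(e)$
restricts to it and represents the label of $t(e)$. Hence $g_0K_{v_0}$ extends
uniquely to a family $(g_vK_v)_{v\in A}$ of germs which represent the labels and
agree on the edges of $A$. We call this family the \emph{development} of $Y$.

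Let $h\in H$. There is a unique $\varphi(h)\in\Gm_2$ such that $(h,\varphi(h))$
maps the germ of the family at $v_0$ to its germ at $hv_0$. By the uniqueness of
the development, $(h,\varphi(h))$ preserves the whole family. We call the
homomorphism $\varphi:H\to\Gm_2$ the \emph{holonomy} of $Y$.
\end{Emp}

\begin{Prop}\label{P:compl}
a) Every labelled graph is a labelled subgraph of a complete one.

b) The development of a complete labelled graph is the family of germs of a
commensurating element $c\in G$, and the holonomy is given by
$h\mapsto chc^{-1}$.

c) For every labelled graph $Y=H\bs A$ there is a commensurating element $c$
whose germs on $A$ form the development of $Y$, and such that
$\varphi(h)=chc^{-1}$ for all $h\in H$.
\end{Prop}

\begin{proof}
a) Let $n$ be a large common multiple of the numbers $|L(x)|$, where $x$ runs
over the vertices of $X_1$. Add isolated labelled vertices to $Y$, so that every
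label in $L(x)$ occurs exactly $n/|L(x)|$ times.

Choose one edge $a$ in every geometric edge of $X_1$, and let
$\varepsilon\in L(a)$. By \ref{E:germ}, exactly $n/|L(a)|$ vertices over $o(a)$
have a label which restricts to $\varepsilon$ under $r_a$. The same is true for
$t(a)$ and $r_{\bar a}$. Since $\iota$ is an immersion, the edges of $Y$ over
$a$ with label $\varepsilon$ define a partial bijection between these two sets
of vertices. Add edges so as to extend it to a bijection. Doing this for all $a$
and $\varepsilon$, we get a covering of $X_1$. Its connected component
containing $Y$ is as required.

b) Here $A=T$. Put $c(v):=g_v(v)$. If $w\in B(v)$, then $w\in B(e)$ for every
edge $e$ of the segment from $v$ to $w$, so that $g_v(w)=g_w(w)$. Thus $c$
agrees with $g_v$ on $B(v)$. It follows that $c:T\to T$ is a covering, hence an
automorphism, and $c\in G$ because $G$ is $k$-closed.

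The invariance of the family under $(h,\varphi(h))$ means that
$\varphi(h)ch^{-1}=c$. Finally, $H$ has finite index in $\Gm_1$. So $cHc^{-1}$
is a lattice, and it has finite index in $\Gm_2$.

c) The development and the holonomy of a complete labelled graph containing $Y$
extend those of $Y$.
\end{proof}

\begin{Emp}\label{E:piece}
Let $H\subset\Gm_1$ be finitely generated, and let $g\in G$ satisfy
$gHg^{-1}\subset\Gm_2$. Every finite set of vertices is contained in an
$H$-invariant subtree $A$ such that $H\bs A$ is finite. The family of germs of
$g$ on $A$ is invariant under all the pairs $(h,ghg^{-1})$. Therefore it makes
$H\bs A$ into a labelled graph, which we say is \emph{labelled by $g$}.
Proposition \ref{P:compl}, c) now gives the following.
\end{Emp}

\begin{Cor}\label{C:appr}
Let $H\subset\Gm_1$ be finitely generated, and let $g\in G$ satisfy
$gHg^{-1}\subset\Gm_2$. Then every neighborhood of $g$ contains a commensurating
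element $c$ such that $chc^{-1}=ghg^{-1}$ for all $h\in H$. \qed
\end{Cor}

For $H=1$ this is the known density of commensurating elements (compare
\cite{BK, Li, Sh}). Next we study the ways in which a germ can be continued
along a reduced path.

\begin{Emp}\label{E:D}
We define a directed graph $\cD$. Its vertices, called \emph{states}, are the
germs $(e,gK_e)$, where $e$ is an edge and $g\in G^+$. For every germ $(v,gK_v)$
with $g\in G^+$, and every pair of edges with $t(e)=v=o(f)$ and $f\neq\bar e$,
there is an arrow from $(e,gK_e)$ to $(f,gK_f)$.

By a \emph{route} we mean a directed path of positive length in $\cD$. Thus a
route is a reduced path $e_0,\dots,e_m$ in $T$ with $m\geq 1$, together with
germs of elements of $G^+$ at its inner vertices which agree on the edges. If
$e<f$, the germs of any $g\in G^+$ form a route from $(e,gK_e)$ to $(f,gK_f)$.
The group
\[
P:=\{(\gm_1,\gm_2)\in\Gm_1\times\Gm_2\mid\gm_2\gm_1^{-1}\in G^+\}
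\]
acts freely on $\cD$.
\end{Emp}

\begin{Prop}\label{P:route}
Let $s$ and $s'$ be states.

a) There is a route from $s$ to $ps'$ for some $p\in P$.

b) The group $P$ is generated by those $p$ for which there is a route from $s$
to $ps$.

c) Suppose that $s=(e,gK_e)$, and that there is a route from $s$ to
$(\al,\beta)s$, where $(\al,\beta)\in P$. Then $\beta=c\al c^{-1}$ for some
$c\in gK_e$.
\end{Prop}

\begin{proof}
First we show that $\cD$ is connected as an undirected graph. Fix $g\in G^+$,
and write $e\sim f$ if the germs of $g$ at $e$ and $f$ lie in the same
component. If $e<f$, then $e\sim f$ and $\bar e\sim\bar f$. Let $a_1,a_2,a_3$ be
distinct edges with a common origin. Then
$\bar a_1\sim a_2\sim\bar a_3\sim a_1$. Every edge is equal or comparable to one
of $a_1$ and $\bar a_1$, so all the germs of $g$ lie in one component. This
component does not change if $g$ is multiplied on the right by an element of
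some $K_e$, and these elements generate $G^+$. Hence $\cD$ is connected.

Next we show that every arrow of $P\bs\cD$ lies on a closed directed path.
Consider the arrow given by $(v,gK_v)$, $e$ and $f$. By Corollary \ref{C:appr}
we may assume that $g$ is commensurating. Lemma \ref{L:dyn}, applied to the free
lattice $\Gm_1\cap g^{-1}\Gm_2g$, gives an element $\dt$ of this lattice with
$f<\dt e$. The germs of $g$ form a route which begins with our arrow and ends at
\[
(\dt e,gK_{\dt e})=(\dt,g\dt g^{-1})(e,gK_e).
\]
The pair $(\dt,g\dt g^{-1})$ belongs to $P$, because $g$ lies in the normal
subgroup $G^+$.

It follows that any vertex of $P\bs\cD$ can be joined to any other, and to
itself, by a directed path of positive length. This proves a).

b) For every vertex $x$ of $P\bs\cD$ choose a directed path $u_x$ from $Ps$ to
$x$, and a directed path $w_x$ from $x$ to $Ps$. We take both to be trivial when
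$x=Ps$. The fundamental group of $P\bs\cD$ is generated by the loops
\[
u_x\,a\,u_y^{-1}=(u_x\,a\,w_y)(u_yw_y)^{-1},
\]
where $a$ is an arrow from $x$ to $y$. So it is generated by closed directed
paths. Since $\cD$ is connected, this fundamental group surjects onto $P$, and
b) follows.

c) Identify the first edge $e$ of the route with its last edge $\al e$. These
edges have the same image in $X_1$ and the same label, so we obtain a labelled
circuit. Develop it, starting from the germ of the route at $t(e)$. The
resulting fundamental group is $\langle\al\rangle$, and the holonomy sends $\al$
to $\beta$. It remains to apply Proposition \ref{P:compl}, c).
\end{proof}

\section{Main Theorem and its applications}

\begin{Not}
Fix a lattice in $G$. Let $\mathcal L$ be the set of all subgroups of $G$
commensurable with it, and let $C$ be their common commensurator in $G$. Every
member of $\mathcal L$ is a lattice contained in $C$. Put
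\[
M:=\langle\La^+\mid\La\in\mathcal L\rangle .
\]
This is a normal subgroup of $C$ contained in $C^+$. It is non-trivial by Lemma
\ref{L:free}, a).
\end{Not}

\begin{Main}\label{T:Main}
a) Every non-trivial subgroup of $C$ which is normalized by $M$ contains $M$. In
particular, $M$ is simple, and it is the monolith of $C$.

b) Let $\Gm\in\mathcal L$ be free, and let $H\subset\Gm$ be a finitely generated
subgroup of infinite index. Suppose that $g\in G^+$ satisfies
$gHg^{-1}\subset\Gm$. Then there exists $m\in M$ such that $mhm^{-1}=ghg^{-1}$
for all $h\in H$.

c) We have $d(C^+)=d(C)=\cJ_0$.
\end{Main}

Taking for $G$ the automorphism group of a regular tree, we get a positive
answer to \cite[Question~4.7]{LB}.

\begin{Cor}\label{C:LB}
Let $T$ be the regular tree of degree $q\geq 3$, and let $C$ be the
commensurator in $\Aut(T)$ of a uniform lattice $\Gm$. Then the monolith of $C$
is the subgroup generated by the type-preserving subgroups of $C$ which are
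commensurable with $\Gm$.
\end{Cor}

\begin{proof}
Take $k=1$. Then $G^+$ is the type-preserving subgroup, which has index two.
Hence the subgroups in question are exactly the groups $\La^+$ with
$\La\in\mathcal L$.
\end{proof}

\begin{Rem}
a) For regular trees there is a shorter argument, which uses
\cite[Prop.~5.1]{LMZ}. The quotient of $T$ by a type-preserving free lattice is
a regular bipartite graph, so by K\"onig's theorem it has a proper colouring of
the edges by $q$ colours. Such a lattice is therefore conjugate to a subgroup of
$W^+$, and one concludes by Step 0 of Section 5. This argument needs one lattice
into which all the others can be conjugated. Our proof uses no such lattice, and
it does not use the results of \cite{LMZ, Ca, CS}.

b) The theorem is false for general closed subgroups of $\Aut(T)$. Let $D$ be a
definite quaternion algebra over $\mathbb Q$ which splits at $p$. The
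commensurator of the corresponding lattice in $PGL_2(\mathbb Q_p)$ is
$D^\times/\mathbb Q^\times$. It embeds into the profinite group
$(D\otimes\mathbb Q_l)^\times/\mathbb Q_l^\times$ for every ramified prime $l$.
Hence it is residually finite and has no monolith.

c) Since $M$ is simple and non-abelian, it is contained in $C^+\cap\ker d$. We
do not know whether equality holds, even for regular trees.
\end{Rem}

The next application describes some elements of $M$ and some conjugacy classes
of $C$.

\begin{Cor}
a) Every element of finite order of $C^+$ belongs to the monolith.

b) Let $\eta_1$ and $\eta_2$ be hyperbolic elements, each of which belongs to a
member of $\mathcal L$. If they are conjugate in $G$, then they are conjugate in
$C$.
\end{Cor}

\begin{proof}
a) Let $c\in C^+$ have finite order, and let $\Gm\in\mathcal L$. Then $c$
normalizes the lattice $\Gm':=\bigcap_ic^i\Gm c^{-i}$. So
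$\La:=\langle c\rangle\Gm'$ belongs to $\mathcal L$, and $c\in\La^+$.

b) By Lemma \ref{L:free}, b), each $\eta_i$ lies in a free lattice
$\Gm_i\in\mathcal L$. Apply Corollary \ref{C:appr} to $H=\langle\eta_1\rangle$.
\end{proof}

Finally we extend \cite[Thm.~1]{LB} from regular trees to all our groups $G$.
For a free lattice $\Gm$ let $\Comm(\Gm)$ be its abstract commensurator. Let
$\AComm(\Gm)$ be the subgroup generated by the automorphisms of the subgroups of
finite index. If $\Gm\in\mathcal L$, then $C$ embeds into $\Comm(\Gm)$ by Lemma
\ref{L:dyn}, b).

\begin{Cor}
The groups $C$ and $C^+$ surject onto a free abelian group of infinite rank, so
neither of them is virtually simple. Moreover,
$\Comm(\Gm)=\AComm(\Gm)\cdot C^+$ for every free $\Gm\in\mathcal L$.
\end{Cor}

\begin{proof}
The first assertion follows from part c) of the Main Theorem. By
\cite[\S 3]{LB}, the homomorphism $d$ extends to $\Comm(\Gm)$, where it has
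image $\cJ_0$ and kernel $\AComm(\Gm)$. This gives the second assertion.
\end{proof}

\section{Proof of the Main Theorem}

{\bf Step 0.} Reduction to free lattices.

We claim that $M$ is generated by the groups $\Gm^+$ with $\Gm\in\mathcal L$
free. Let $\La\in\mathcal L$ and $\lambda\in\La^+$. Choose a free lattice
$\Gm\subset\La$ and an edge $e$. By Lemma \ref{L:free}, a) and Lemma
\ref{L:dyn}, a), there is $\dt\in\Gm^+$ such that $e<\dt\lambda e$. Then
$\dt\lambda$ is hyperbolic, so by Lemma \ref{L:free}, b) it lies in a free
lattice $\Gm'\subset\La$. As $\dt\lambda\in G^+$, we get
$\lambda\in\Gm^+\cdot(\Gm')^+$.

\medskip
In Steps 1 and 2 we fix a free lattice $\Gm\in\mathcal L$, and we use Section 3
with $\Gm_1=\Gm_2=\Gm$. The commensurating elements are then the elements of
$C$.

\medskip
{\bf Step 1.} Proof of statement b).

I) Choose a non-empty $H$-invariant subtree $A$ with $H\bs A$ finite. Since $H$
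has infinite index, $A\neq T$. Let $e$ be an edge with $o(e)\in A$ and
$t(e)\notin A$.

The $P$-orbit of the state $(e,K_e)$ consists of states of the form
$(f,\gm K_f)$ with $\gm\in\Gm^+$. By Proposition \ref{P:route}, a) there is a
route from $(e,gK_e)$ to such a state. By Lemma \ref{L:dyn}, a) there is
$\dt\in\Gm^+$ with $f<\dt\bar e$. Using the germs of $\gm$, we prolong the route
to the state $(\dt\bar e,\gm K_{\dt\bar e})$.

II) Take the disjoint union of the graph $H\bs A$, labelled by $g$, and the
graph $(\dt H\dt^{-1})\bs\dt A$, labelled by $\gm$ (see \ref{E:piece}). Join the
image of $o(e)$ in the first graph to the image of $\dt o(e)$ in the second by a
copy of our route.

The first edge $e$ of the route does not lie in $A$, and its last edge
$\dt\bar e$ does not lie in $\dt A$. Hence the resulting graph is immersed in
$\Gm\bs T$. The labels agree on these two edges, so it is a labelled graph.
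Develop it, starting from the germ of $g$ at $o(e)$. The development consists of
the germs of $g$ on $A$, of the given germs along the route, and of the germs of
$\gm$ on $\dt A$. By Proposition \ref{P:compl}, c) there is $c\in C$ such that
\[
chc^{-1}=ghg^{-1}\quad\text{and}\quad
c(\dt h\dt^{-1})c^{-1}=\gm(\dt h\dt^{-1})\gm^{-1}
\quad\text{for all }h\in H.
\]

III) Put $u:=\gm^{-1}c\in C$. By the second equality, $z:=\dt^{-1}u\dt$
centralizes $H$. Hence $m:=cz^{-1}$ satisfies $mhm^{-1}=ghg^{-1}$ for all
$h\in H$. On the other hand,
\[
m=\gm\cdot(u\dt^{-1}u^{-1})\cdot\dt .
\]
Since $\gm$ and $\dt$ lie in $M$, and $M$ is normal in $C$, we get $m\in M$.

\medskip
{\bf Step 2.} Proof of statement a).

Let $N\subset C$ be a non-trivial subgroup normalized by $M$. By Step 0 it is
enough to show that $\Gm^+\subset N$.

I) First we show that $N_0:=N\cap\Gm^+$ is non-trivial. Take $x\in N$ with
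$x\neq 1$, and consider the free lattice $\Gm':=\Gm\cap x^{-1}\Gm x$. By Lemma
\ref{L:free}, a) and Lemma \ref{L:dyn}, b), some $\dt\in(\Gm')^+$ does not
commute with $x$. The commutator $x\dt x^{-1}\dt^{-1}$ lies in $\Gm^+$. It also
lies in $N$, because $\dt\in M$.

The group $N_0$ is normal in $\Gm^+$, hence subnormal in $\Gm$. So Lemma
\ref{L:dyn} applies to it.

II) Call an element $\gm\in\Gm^+$ \emph{elementary} if it can be written as
$\gm=\beta\al^{-1}$, where $(\al,\beta)\in P$ and, for some edge $e$, there is a
route from $(e,K_e)$ to
\[
(\al,\beta)(e,K_e)=(\al e,\gm K_{\al e}).
\]
We claim that such an element belongs to $N$.

Choose $n\in N_0$ with $\al e<ne$. Using the germs of $\gm$, prolong the route
to the state
\[
(ne,\gm K_{ne})=(n,\gm n)(e,K_e).
\]
By Proposition \ref{P:route}, c), the elements $n$ and $\gm n$ of $\Gm$ are
conjugate under $K_e\subset G^+$. The subgroup $\langle n\rangle$ has infinite
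index in $\Gm$, so by Step 1 they are conjugate under $M$. Therefore
$\gm n\in N$, and $\gm\in N$.

III) It remains to show that the subgroup $E$ generated by the elementary
elements is all of $\Gm^+$. The diagonal of $\Gm\times\Gm$ is contained in $P$,
and it permutes the states $(e,K_e)$. Hence the set of elementary elements is
invariant under conjugation by $\Gm$, and $E$ is normal in $\Gm$. Consequently
\[
\{(\al,\beta)\in\Gm\times\Gm\mid\beta\al^{-1}\in E\}
\]
is a subgroup. By Proposition \ref{P:route}, b) it contains $P$. As
$(1,\gm)\in P$ for every $\gm\in\Gm^+$, we get $E=\Gm^+$.

Thus $N\supset M$. Applying this to the normal subgroups of $M$ and of $C$, we
see that $M$ is simple and is the monolith of $C$.

\medskip
{\bf Step 3.} Proof of statement c).

I) By \ref{E:JH} we have $d(C)\subset\cJ_0$. Every element of $\cJ_0$ can be
written as $[Q_2]-[Q_1]$, where $Q_1$ and $Q_2$ are finite groups of the same
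order. We have to find $c\in C^+$ with $d(c)=[Q_2]-[Q_1]$.

Let $\Gm_0\in\mathcal L$ be free. The group $\Gm_0^+$ is a non-trivial normal
subgroup of a non-abelian free group. So it contains a free subgroup $F$ of
finite rank which surjects onto $Q_1\times Q_2$. By the theorem of M.~Hall
(\cite{Ha, St}), $F$ is a free factor of a subgroup $\Gm$ of finite index in
$\Gm_0$. Thus there are homomorphisms $\Gm\to Q_i$ which are surjective on
$\Gm^+$. Their kernels $\Gm_i$ satisfy $\Gm_1G^+=\Gm G^+=\Gm_2G^+$.

II) Let $c\in G^+$ and $\Dt\subset\Gm_1$ be given by Theorem \ref{T:alt}. Then
$c\in C^+$. The subgroups $\Dt$ and $c\Dt c^{-1}$ have the same index in $\Gm$,
and $|Q_1|=|Q_2|$. Hence $[\Gm_1:\Dt]=[\Gm_2:c\Dt c^{-1}]=:n$, and we may assume
that $n\geq 6$. Since $[S_n]-[S_{n-1}]=[A_n]-[A_{n-1}]$, we get
\[
\langle\Gm_1:\Dt\rangle=[A_n]-[A_{n-1}]=\langle\Gm_2:c\Dt c^{-1}\rangle .
\]
Therefore $d(c)=\langle\Gm:\Gm_2\rangle-\langle\Gm:\Gm_1\rangle=[Q_2]-[Q_1]$.
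\qed

\appendix
\section{On Leighton's theorem}

We call a subgroup $\Dt$ of finite index in a group $F$ \emph{generic} if the
image of $F$ in the symmetric group of $F/\Dt$ contains the alternating group.

\begin{Thm}\label{T:alt}
Let $\Gm_1$ and $\Gm_2$ be free lattices with $\Gm_1G^+=\Gm_2G^+$. Then there
are pairs $(c,\Dt)$, where $c\in G^+$ and $\Dt$ is a generic subgroup of
$\Gm_1$ of arbitrarily large index, such that $c\Dt c^{-1}$ is a generic
subgroup of $\Gm_2$.
\end{Thm}

For a single free group, results of this kind go back to Dixon \cite{Di}; see
also Wilton \cite{Wi}. Here two coverings have to be controlled at once. We
exclude the intermediate coverings of small degree by prescribing a subgraph,
and the remaining possibilities by counting.

Conjugating $\Gm_2$ by an element of $G^+$ does not change $\Gm_2G^+$. By
Corollary \ref{C:appr} we may therefore assume that $\Gm_1$ and $\Gm_2$ are
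commensurable. All the labelled graphs below are developed starting from a fixed
germ of the identity.

\begin{Lem}\label{L:sub}
Let $U_i\subset\Gm_i$ be normal subgroups of finite index. Then there is a
labelled graph $Y_0$, which is not complete, whose fundamental group $H$ and
holonomy $\varphi$ satisfy $HU_1=\Gm_1$ and $\varphi(H)U_2=\Gm_2$.
\end{Lem}

\begin{proof}
Fix an edge $e$, and put $s:=(e,K_e)$. By Proposition \ref{P:route}, b) there
are $p_1,\dots,p_r\in P$, with $r\geq 1$ and with routes from $s$ to each
$p_is$, which generate the image of $P$ in $\Gm_1/U_1\times\Gm_2/U_2$. This
image surjects onto both factors, because $\Gm_1G^+=\Gm_2G^+$.

Choose $2r+1$ pairwise disjoint half-trees. Apply Lemma \ref{L:dyn}, a) to the
free lattice $U_1\cap U_2$. We find $\dt_i,\dt_i'\in U_1\cap U_2$ such that the
half-trees of the edges
\[
f_i:=\dt_ie\quad(0\leq i\leq r),\qquad f_i':=\dt_i'\bar e\quad(1\leq i\leq r)
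\]
are properly contained in the chosen ones, one in each. Let $A$ be the finite
subtree spanned by the origins of these $2r+1$ edges. It contains none of these
edges. Label $A$ by the identity.

For $1\leq i\leq r$, translate the route from $s$ to $p_is$ by $(\dt_i,\dt_i)$.
We get a route from $(f_i,K_{f_i})$ to $q_i(\bar f_i',K_{f_i'})$, where
\[
q_i:=(\dt_i,\dt_i)\,p_i\,(\dt_i',\dt_i')^{-1}.
\]
Attach a copy of this route to $A$, so that it leaves $A$ along $f_i$ and
returns along $\bar f_i'$. The result is a labelled graph $Y_0$. It is not
complete, since $f_0$ has not been used. The graph of its holonomy contains the
elements $q_i$, and $q_i$ is congruent to $p_i$ modulo $U_1\times U_2$. The
lemma follows.
\end{proof}

We need two facts about primitive subgroups of $S_n$. Those which do not contain
$A_n$ have order less than $4^n$ (Praeger and Saxl \cite{PS}). The number of
conjugacy classes of primitive subgroups is at most $n^{a\log n}$ for an
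absolute constant $a$ (Pyber and Shalev \cite{PySh}).

\begin{Lem}\label{L:count}
Let $F$ be a free group of rank $\chi+1\geq 2$, and let $j\geq 1$. Put
$R:=\chi n$. Consider the subgroups of index $n$ in $F$ which are not generic
and are not contained in any proper subgroup of index at most $j$. Their number
is at most
\[
R^{R+2}j^{-R/2}+2^{O(R)}\qquad(n\to\infty).
\]
\end{Lem}

\begin{proof}
A subgroup of index $m$ in $F$ is the stabilizer of the point $1$ for $(m-1)!$
transitive actions on $\{1,\dots,m\}$. So there are at most
$m(m!)^\chi\leq m^{\chi m+1}$ such subgroups, and each is free of rank
$\chi m+1$.

If one of our subgroups is not maximal, it lies in a subgroup of index $m$ with
$j<m\leq n/2$. For a given $m$ the number of possibilities is at most
\[
m^{\chi m+1}(n/m)^{R+1}=n^{R+1}m^{\chi m-R}\leq R^{R+1}j^{-R/2},
\]
because $\chi m\leq R/2$. Summing over $m$, we get the first term.

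A maximal subgroup which is not generic is the stabilizer of a point for a
homomorphism from $F$ onto a primitive group not containing $A_n$. This group
may be taken from a fixed set of representatives of the conjugacy classes. This
gives at most $n\cdot n^{a\log n}\cdot 4^{n(\chi+1)}=2^{O(R)}$ subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alt}]
{\bf Step 1.} Choose one edge $a$ in every geometric edge of $X_1$, and let $b$
be the sum of the numbers $|L(a)|$ over the chosen edges. Put $j:=(4b)^2$. Let
$U_i$ be the intersection of all the subgroups of index at most $j$ in $\Gm_i$.
Let $Y_0$ be given by Lemma \ref{L:sub}, and let $r\geq 1$ be the rank of its
fundamental group.

Since $Y_0$ is not complete and the restriction maps are surjective, we can
attach to $Y_0$ an arbitrarily long labelled path. By Proposition \ref{P:compl},
a), the graph $Y_0$ is therefore contained in arbitrarily large complete
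labelled graphs $Y$. Let $R+1$ be the rank of $\pi_1(Y)$. It tends to infinity
with the size of $Y$.

{\bf Step 2.} Extend a spanning tree of $Y_0$ to a spanning tree of $Y$, and let
$Y'$ be its union with $Y_0$. There are $R+1-r$ geometric edges outside $Y'$.
Orient them according to the choice made in $X_1$, and divide them according to
their labels into $b$ classes, of sizes $n_1,\dots,n_b\geq 0$. Permuting the
termini of the edges inside each class, we obtain
\begin{equation}\label{E:many}
n_1!\cdots n_b!\ \geq\ \frac{(R+1-r)!}{b^{R+1-r}}\ \geq\ R^R(3b)^{-R}
\end{equation}
complete labelled graphs. The last inequality holds for large $R$ by Stirling's
formula. All these graphs are indeed connected, because they contain $Y'$.

By Proposition \ref{P:compl}, b), each of them gives an element $c$ and a
subgroup $\Dt\subset\Gm_1$ of finite index and of rank $R+1$, with
$c\Dt c^{-1}\subset\Gm_2$. We have $c\in G^+$, since $c$ has the germ of the
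identity at the base vertex.

We claim that different permutations give different subgroups $\Dt$, and also
different subgroups $c\Dt c^{-1}$. These subgroups correspond to the pointed
coverings of $X_1$ and of $X_2$ defined by the labels. Neither the restrictions
of these coverings to $Y'$, nor the images of the edges issuing from a given
vertex, depend on the permutation. By the uniqueness of path lifting, an
isomorphism between two such pointed coverings is the identity on $Y'$, hence on
all the vertices. Then corresponding edges have the same termini, and the two
permutations coincide.

{\bf Step 3.} Our graphs contain $Y_0$, so $\Dt U_1=\Gm_1$ and
$c\Dt c^{-1}U_2=\Gm_2$. Hence neither $\Dt\subset\Gm_1$ nor
$c\Dt c^{-1}\subset\Gm_2$ lies in a proper subgroup of index at most $j$. Apply
Lemma \ref{L:count} to $\Gm_1$ and to $\Gm_2$; by Schreier's formula the number
$R$ is the same in both cases. The number of permutations for which one of the
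two subgroups is not generic is then at most
\[
2R^{R+2}(4b)^{-R}+2^{O(R)}.
\]
For large $R$ this is smaller than the right-hand side of \eqref{E:many}, which
proves the theorem.
\end{proof}

\end{document}
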